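\documentclass{svjour3}
\smartqed
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Vanishing Instability Threshold and Exact Onset of Bound Breathing in Large Nonlinear Lattices with Hubbard-like Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study a uniform beam launched into an $L\times L$ array of Kerr waveguides whose diagonal is detuned by a Hubbard-like term $U>0$. Simulations have shown a stable regime at small nonlinearity $\chi$, followed by breathing regimes. We prove that for $L\to\infty$, over distances of order $L^2$, the field splits into two independent parts: a bulk wave that sees the diagonal as a hard wall, and a bound wave that obeys the integrable nonlinear Schr\"odinger equation. Bound breathing starts exactly at $\chi_b=2\pi^2C^3/[(1+C)^2(2C^2-1)]$, where $C=\sqrt{1+U^2/16}$. As $U\to0^+$, this tends to one quarter of the threshold at $U=0$. The stable regime does not survive the limit. For every $U>0$ and every sufficiently small $\chi>0$, a four-wave resonance makes the bulk nonlinearly unstable, with leading-order gain $4\sqrt{11}\,\chi/(9\pi^2L^2)$. The large-lattice threshold of modulational instability thus falls from $2\pi^2$ to zero as soon as $U>0$.
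\end{abstract}

\section{Introduction}

The balance between diffraction and nonlinearity decides whether a wave stays extended or gathers into localized structures. Waveguide arrays allow both ingredients to be engineered~\cite{Lederer}. Localization from a flat input usually begins with modulational instability~\cite{ZO}, whose threshold depends on the lattice dimension. At fixed power it decreases with the system size below two dimensions~\cite{Dias}, whereas on the square lattice it approaches the finite value $\chi\approx19.7$~\cite{Chaves}.

A square array with a detuned diagonal emulates two particles with an on-site interaction $U$~\cite{Longhi,Corrielli}. Bezerra and Dias~\cite{BD} simulated this array with a Kerr nonlinearity for $L=100$. In their phase diagram, $U$ reduces the stable region and opens a window of breathing regimes, the first of which is bound to the diagonal. The boundaries were located numerically, and their fate in large arrays was not determined.

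The analytical difficulty is that a uniform field is not stationary when $U>0$. It excites the bound band together with a rough, time-dependent bulk wave that carries almost all the power. The closest analytical results concern other situations. Ground states and the sharp transverse instability of \emph{stationary} waves on a line defect were studied in Refs.~\cite{LS,KST}. Envelope equations have been obtained for packets prepared in an edge or interface mode~\cite{AC,DST}. The continuum limit of the two-dimensional periodic lattice is known without a defect~\cite{HKNY}. Maspero and Procesi~\cite{MP} found that four-wave resonances can make small one-dimensional finite-gap solutions of the defocusing equation on a torus linearly hyperbolic, and Guardia \textit{et al.}~\cite{GHHMP} proved a different, nonlinear instability of finite-gap solutions. Our bulk instability uses the type of resonance found in Ref.~\cite{MP}, on a background with infinitely many modes.

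Here we treat the uniform input itself. We first derive its large-lattice dynamics (Theorem~\ref{limit}). We then obtain the onset of bound breathing in closed form (Theorem~\ref{bound}), and show that the threshold of the array as a whole is zero (Theorem~\ref{zero}).

\section{Model}

With unit coupling and periodic boundaries, the model of Ref.~\cite{BD} is
\begin{equation}\label{dnls}
i\dot c_{n,m}=c_{n+1,m}+c_{n-1,m}+c_{n,m+1}+c_{n,m-1}
+U\delta_{n,m}c_{n,m}+\chi|c_{n,m}|^2c_{n,m},
\end{equation}
where $\chi>0$ and $\sum|c_{n,m}|^2=1$. We use the same diagnostics: the marginal intensity $I_n=\sum_m|c_{n,m}|^2$ and the normalized participation function $\overline P=(L\sum_nI_n^2)^{-1}$.

Cut the torus along the diagonal, choosing representatives with $0\le r=n-m<L$, and set
\[
h=\pi/L,\quad x=h(n+m),\quad y=hr,\quad \tau=2h^2t,\quad \lambda=\chi/(2\pi^2).
\]
Then $(x,y)$ lies on the cylinder $\Omega=(\mathbb R/2\pi\Z)\times[0,\pi]$, whose two edges are the diagonal. Up to a normalizing factor that tends to one, our inputs are
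\begin{equation}\label{input}
Lc_{n,m}(0)=f(x,y)+g(x)\delta_{n,m}+\rho_{n,m}.
\end{equation}
The functions $f$ and $g$ are smooth and independent of $L$, with $f(x,0)=f(x+\pi,\pi)$, and $|f|^2$ has mean one. The noise $\rho$ is arbitrary, subject to $\max|\rho|=O(L^{-1-\sigma})$ for some $\sigma\in(0,1)$. The uniform input is $f=1$, $g=\rho=0$.

For $U>0$ define
\[
C=\sqrt{1+\frac{U^2}{16}},\qquad q=C-\frac U4,\qquad
A=1+\frac1C,\qquad G=1-\frac1{2C^2}.
\]
The limiting equations will be
\begin{align}
iv_\tau&=\Delta v+\lambda|v|^2v,&& v|_{\partial\Omega}=0,\quad v(0)=f,\label{bulk}\\
ib_\tau&=C^{-1}b_{xx}+\lambda G|b|^2b,&& b(0)=Af(\cdot,0)+\frac{U}{4C}\,g.\label{edge}
\end{align}
Equation~(\ref{edge}) has a global smooth solution~\cite{Bourgain}. We interpret (\ref{bulk}) by odd extension in $y$ to $(\mathbb R/2\pi\Z)^2$, so that the uniform input becomes a square wave. We solve it in the space $Z$ of functions $\sum_jv_j(y)e^{ijx}$ with finite norm $\|v\|_Z=\sum_j\|v_j\|_2$, and denote its lifespan by $T_*$.

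Spatial norms $\|\cdot\|_p$ are taken with respect to normalized measure, also on the lattice. Constants in $\lesssim$ and $\asymp$ never depend on $L$, which is assumed large.

\section{Results and discussion}

\paragraph{Separation of bound and unbound waves.}
We begin with the limiting dynamics. In the first statement below, $c$ is regarded as a step function on the unit torus, and hence on $\Omega$.

\begin{theorem}\label{limit}
Fix $U>0$, $\chi>0$, an input (\ref{input}) and $T<T_*$. As $L\to\infty$,
\[
\sup_{0\le\tau\le T}\|e^{4it}Lc-v\|_4\to0,
\]
and, for each fixed integer $r$,
\[
\int_0^T\max_m\big|e^{4iCt}Lc_{m+r,m}-q^{|r|}b(\tau,2\pi m/L)\big|^4d\tau\to0 .
\]
In particular, $\overline P$ converges uniformly to a function of $\tau$ that does not depend on $U$.
\end{theorem}

The proof needs one lemma on the bulk equation and one on the linear lattice.

\begin{lemma}\label{lwp}
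Equation (\ref{bulk}) is locally well posed in $Z$. For $f$ as in (\ref{input}) and $T<T_*$, the function $\sum_j\|v_j(\tau)\|_\infty$ belongs to $L^4(0,T)$. Moreover, $T_*=\infty$ if $f$ is independent of $x$ or if $\chi\le5.8$.
\end{lemma}

\begin{proof}
Zygmund's inequality~\cite{Zygmund} bounds $e^{-i\tau\partial_y^2}$ from $L^2_y$ to $L^4_{\tau,y}$ on bounded time intervals. By duality and the Christ--Kiselev lemma~\cite{CK}, the Duhamel operator maps $L^{4/3}_{\tau,y}$ to $C_\tau L^2_y\cap L^4_{\tau,y}$. The index $j$ contributes only a phase, and H\"older's inequality gives
\[
\sum_j\|(|v|^2v)_j\|_{L^{4/3}_{\tau,y}}\le\Big(\sum_j\|v_j\|_{L^4_{\tau,y}}\Big)^3 .
\]
A contraction in $\ell^1_j(C_\tau L^2_y\cap L^4_{\tau,y})$ therefore yields a solution that is real analytic in the data and in $\lambda$. The existence time is uniform on compact subsets of $Z$. On any given ball of $Z$ it exceeds $2\pi$ when $\lambda$ is small.

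A translation by $d$ in $y$ changes the odd extension of $f$ by $O(|d|^{1/2})$ in $Z$. By Lipschitz dependence, it changes $v$ by $O(|d|^{1/2})$ in $\ell^1_jL^4_{\tau,y}$. The dyadic block of $v$ at $y$-frequency $N$ is thus $O(N^{-1/2})$ in that norm. By Bernstein's inequality it is $O(N^{-1/4})$ in $\ell^1_jL^4_\tau L^\infty_y$, which is summable over dyadic $N$.

For $x$-independent data we use Bourgain's global $L^2$ theory on the circle~\cite{Bourgain}. In the other case we use the theorem of Herr and Kwak~\cite{HK}: the equation $iw_\tau+\Delta w+|w|^2w=0$ on $(\mathbb R/2\pi\Z)^2$ is globally well posed in $H^s$, $s>0$, if $\int|w|^2$ is below the mass of the planar ground state. That mass is $11.70\ldots$~\cite{Weinstein}. The theorem applies with $s=1/4$ to $w=\sqrt\lambda\,\bar v$, whose mass is $2\chi$. The $H^s$ flow is locally Lipschitz~\cite{Bourgain}, so translation in $x$ shows that $\partial_xv$ is bounded in $H^s$ on bounded intervals. On such intervals this solution therefore stays in a compact subset of $Z$. It agrees with the $Z$ solution, as one sees by mollifying the data. Hence $T_*=\infty$. \qed
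\end{proof}

On the lattice, we avoid aliasing by letting $x$ vary continuously. Consider $u(x,r)=\sum_{j\in\Z}u_j(r)e^{ijx}$, with $u_j(r+L)=(-1)^ju_j(r)$, solving
\begin{equation}\label{lift}
i\partial_\tau u_j=\frac{H_ju_j}{2h^2}+\lambda(|u|^2u)_j ,
\end{equation}
where
\[
H_jz(r)=J[z(r+1)+z(r-1)]+U\mathbf 1_{L\Z}(r)z(r),\qquad J=2\cos jh .
\]
Then $c_{n,m}=L^{-1}u(h(n+m),n-m)$ solves (\ref{dnls}).

For $|j|\le L/4$ we have $\sqrt2\le J\le2$. The eigenvectors of $H_j$ are the ring versions of the familiar two-particle states~\cite{VP}. Substitution gives, for $0\le r\le L$, the unbound states
\[
\phi_k(r)=\sin(\theta_kr-\eta_k),\qquad L\theta_k=k\pi+2\eta_k,\qquad 1\le k<L,
\]
with energies $2J\cos\theta_k$. Here $\eta_k=0$ if $j+k$ is even, and $\eta_k=\arctan(2J\sin\theta_k/U)$ otherwise. These equations determine $\theta_k\in(0,\pi)$ when $L>8/U$. Since $0\le\eta_k\le\arctan(4/U)<\pi/2$, we have $\theta_k\asymp k/L$ and $\theta_{k+1}-\theta_k\gtrsim1/L$. Also
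\[
\sum_{r=0}^{L-1}\phi_k(r)^2=\tfrac12(L-\sin2\eta_k\cot\theta_k)=\tfrac12L+O(1).
\]
The basis is completed by the bound state $\psi(r)=p^r+(-1)^jp^{L-r}$, where
\[
U=J(p^{-1}-p)\,\frac{1-(-1)^jp^L}{1+(-1)^jp^L}.
\]
The root $p\in(0,1)$ stays away from $1$, and the energy is $\sqrt{U^2+4J^2}$ up to an exponentially small error. For fixed $j$, $p\to q$.

Write $z=\beta\psi+\sum_ka_k\phi_k$, and let $\Pi_N$ retain the unbound terms with $k\ge N$. Let $z^\circ$ equal $z$ on $\{0,\dots,L-1\}$ and zero elsewhere. Define
\[
\|z\|_*^2=\sup_{d\in\mathbb N}\frac1d\sum_{r\in\Z}|z^\circ(r+d)-z^\circ(r)|^2 .
\]
This discrete Besov norm is useful because it is of order one both for a constant and for $\psi$, although their powers differ by a factor of order $L$. Taking $d=L$ shows that $\|z\|_2\le\|z\|_*$.

\begin{lemma}\label{linear}
Uniformly in $|j|\le L/4$, $t$, $N\ge1$ and $\tau$-intervals $I$ of length at most one,
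\begin{gather}
|\beta|+\|e^{-itH_j}z\|_*\lesssim\|z\|_*,\qquad \|\Pi_Nz\|_4\lesssim N^{-1/4}\|z\|_*,\label{lin1}\\
\|e^{-itH_j}\Pi_Nz\|_{L^4_\tau(I;\ell^\infty)}\lesssim N^{-1/6}\|z\|_* .\label{lin2}
\end{gather}
\end{lemma}

\begin{proof}
Put $E(z)=\sum_{r\in\Z}|z^\circ(r+1)-z^\circ(r)|^2$ and $D(z)=\sum_{r=0}^{L-1}|z(r+1)-z(r)|^2$, so that $E\asymp D+|z(0)|^2$. Let $\Sigma=L^{-1}\sum k^2|a_k|^2$. If $\beta=0$, then
\[
JD(z)-U|z(0)|^2=\sum_{r=0}^{L-1}\bar z\,(2J-H_j)z\asymp\Sigma,\qquad
|z(0)|\lesssim\sum\theta_k|a_k|\lesssim\Sigma^{1/2},
\]
and so $E(z)\asymp\Sigma$. For general $z$ we have $|z(r)|^2\lesssim(1+|r|)E(z)$ for $|r|\le L/2$. The decay of $\psi$ then gives $|\beta|^2\lesssim E(z)\le\|z\|_*^2$. Since $E(\psi)\lesssim1$, we conclude that
\begin{equation}\label{energy}
E(z)\asymp|\beta|^2+L^{-1}\sum k^2|a_k|^2 .
\end{equation}
In particular, the propagator preserves $E$ up to constants.

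Suppose $\|z\|_*=1$. For every $d\in\mathbb N$ there is a splitting
\begin{equation}\label{split}
z=z'+z'',\qquad \sum_{r=0}^{L-1}|z'|^2\lesssim d,\qquad E(z'')\lesssim1/d .
\end{equation}
To construct it, note that the average $z_d=d^{-1}\sum_{i=1}^dz^\circ(\cdot+i)$ satisfies $\sum|z^\circ-z_d|^2\le d$ and $\sum|\nabla z_d|^2\le1/d$. Let $z''$ be $z_d$ multiplied by $\min\{1,d^{-1}\mathrm{dist}(r,\Z\setminus[0,L-1])\}$. The cutoff errors obey (\ref{split}), because the sum of $|z^\circ|^2$ within distance $2d$ of either end is $O(d)$ by the definition of $\|\cdot\|_*$.

Conversely, if (\ref{split}) holds for every $d$, then $\|z\|_*\lesssim1$ by the triangle inequality. The propagator preserves (\ref{split}), which proves the first bound in (\ref{lin1}). Taking $d=\lceil L/N\rceil$ and using (\ref{energy}) gives
\begin{equation}\label{block}
\sum_{N\le k<2N}|a_k|^2\lesssim \frac dL+\frac{L}{N^2d}\lesssim\frac1N .
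\end{equation}
This block is $O(1)$ in $\|\cdot\|_\infty$ and $O(N^{-1/2})$ in $\|\cdot\|_2$. Interpolation and dyadic summation complete (\ref{lin1}).

For (\ref{lin2}) we use short time windows, as in Ref.~\cite{BGT}. For $N<L$ put $t_N=L^2/N$ and $\vartheta=\min(\pi,2\pi N/L)$. Uniformly in $r$,
\[
\Big|\int_0^\vartheta e^{i(\theta r-2Jt\cos\theta)}d\theta\Big|\lesssim(\vartheta/|t|)^{1/3}.
\]
Indeed, van der Corput's lemma bounds the integral by a multiple of $\min(\vartheta,|t|^{-1/2})$ if $\vartheta\le1$, and of $|t|^{-1/3}$ in all cases. For $F$ of norm one in $L^{4/3}_t((0,t_N);\ell^1)$, with counting measure in $r$, set
\[
\Phi(\theta)=\int_0^{t_N}\sum_{r=0}^{L-1}F(t,r)e^{i(\pm\theta r-2Jt\cos\theta)}dt .
\]
Expanding the square and applying Young's inequality gives $\int_0^\vartheta|\Phi|^2\lesssim\vartheta^{1/3}t_N^{1/6}$. The same bound holds for $\Phi'/L$, since $r\le L$ and $t_N\sin\theta\lesssim L$. The $\theta_k$ are separated by $\gtrsim1/L$, so Sobolev's inequality on intervals of that length yields
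\[
\sum_{N\le k<2N}|\Phi(\theta_k)|^2\lesssim\int_0^\vartheta\big(L|\Phi|^2+L^{-1}|\Phi'|^2\big)\lesssim t_N^{1/2}N^{2/3}.
\]
By duality, the $L^4$ time average of the sup norm of the block over any window is $\lesssim N^{1/3}(\sum_{N\le k<2N}|a_k|^2)^{1/2}$. Cover $I$ by $N$ windows, insert (\ref{block}) and sum dyadically. \qed
\end{proof}

\begin{proof}[of Theorem \ref{limit}]
\emph{Step 1: nonlinear bounds.} For $s\in\{0,\sigma\}$ let
\[
X_s=\sum_j(1+|j|)^s\big(\|u_j\|_*+|j|^{1/2}\|u_j\|_2\big),\qquad
W_s=\sum_j(1+|j|)^s\|u_j\|_\infty .
\]
The input has $X_\sigma=O(1)$. For $f$ and $g$ this holds because $\|z\|_*$ is bounded by a multiple of the total variation of $z^\circ$. We interpolate $\rho$ with frequencies $-L/2<j\le L/2$. The Cauchy--Schwarz inequality then gives $X_s(\rho)\lesssim L^{1+s}\max|\rho|$, so $X_\sigma(\rho)=O(1)$ and $X_0(\rho)\to0$.

For $|j|>L/4$ we have $\|z\|_*+\|z\|_\infty\lesssim|j|^{1/2}\|z\|_2$, and the linear flow conserves the right side. Together with Lemma~\ref{linear}, this shows that the linear flow is bounded from $X_s$ to $L^\infty_\tau X_s\cap L^4_\tau W_s$ on unit intervals. The Leibniz rule for differences gives
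\[
X_s(|u|^2u)\lesssim W_0^2X_s+W_0W_sX_0 .
\]
For an interval $I$ starting at $\tau_0$, with $|I|\le1$, put $Y_s=\sup_IX_s+\|W_s\|_{L^4(I)}$. Duhamel's formula and Gronwall's inequality give
\begin{gather}
Y_s\lesssim X_s(\tau_0)+|I|^{1/2}Y_0^2Y_s,\label{short}\\
X_0(\tau)\le K\exp\Big(K\int_0^\tau W_0^2\Big),\label{gron}
\end{gather}
with $K$ independent of $L$.

Suppose that $X_0\le R$ on $[0,T']$, where $T'\le T$. A continuity argument in (\ref{short}) bounds $Y_0$, and then $Y_\sigma$, on intervals whose length depends only on $R$. Iterating, $X_\sigma$ is bounded, $W_\sigma$ is bounded in $L^4(0,T')$, and the cubic term is bounded in $L^2_\tau X_\sigma$. Now discard all modes with $|j|>N$ or $k\ge N$. By Lemma~\ref{linear} and Duhamel's formula, the discarded part $u^{>}$ obeys
\begin{equation}\label{tail}
\sup_\tau\sum_j\|u_j^{>}\|_4+\|W_0(u^{>})\|_{L^4(0,T')}\lesssim_R N^{-\sigma}+N^{-1/6}.
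\end{equation}

\emph{Step 2: identification of the limit.} Keep the assumption $X_0\le R$. Multiply the unbound coefficients of $u_j$ by $e^{4it}$ and the bound coefficient by $e^{4iCt}$. For fixed $j$ and $k$, their linear frequencies in $\tau$ tend to
\[
\lim\frac{2J\cos\theta_k-4}{2h^2}=-(j^2+k^2),\qquad
\lim\frac{\sqrt{U^2+4J^2}-4C}{2h^2}=-\frac{j^2}C .
\]
These coefficients are bounded, and their derivatives are bounded in $L^2_\tau$. Along a subsequence each converges uniformly. Use the limits as the coefficients of $e^{ijx}\sin ky$ in a function $\tilde v$, and of $e^{ijx}$ in a function $\tilde b$.

For fixed $j$ and $k$, we have $\phi_k-\sin ky\to0$ uniformly and $\|\psi\|_4\to0$. At fixed $r$, on the other hand, $\phi_k(r)\to0$ and $\psi(r)\to q^{|r|}$. By (\ref{tail}), therefore,
\begin{equation}\label{conv}
e^{4it}u\to\tilde v\ \text{ in }C_\tau\ell^1_jL^4_y,\qquad
e^{4iCt}u(\cdot,r)\to q^{|r|}\tilde b\ \text{ in }L^4_\tau\ell^1_j .
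\end{equation}
We also obtain $\tilde v\in L^4_\tau\ell^1_jL^\infty_y$, $\tilde b\in C_\tau\ell^1_j$ and
\begin{equation}\label{Wlim}
\limsup\|W_0\|_{L^2(0,T')}\le\Big\|\sum_j\big(\|\tilde v_j\|_\infty+|\tilde b_j|\big)\Big\|_{L^2(0,T')} .
\end{equation}

Project (\ref{lift}) on $\phi_k$. The first limit in (\ref{conv}) shows that $\tilde v$ solves (\ref{bulk}) in integral form. Both $v$ and $\tilde v$ lie in $L^2_\tau L^\infty$, so Gronwall's inequality in $L^2$ gives $\tilde v=v$.

Next project on $\psi$, summing over $-L/2<r\le L/2$. The decay of $\psi$ and the $L^4$ bound on $W_0$ allow us to use the second limit in (\ref{conv}) term by term. Since
\[
\frac{\sum q^{4|r|}}{\sum q^{2|r|}}=G,\qquad
\frac{\sum q^{|r|}}{\sum q^{2|r|}}=A,\qquad
\frac1{\sum q^{2|r|}}=\frac U{4C},
\]
the function $\tilde b$ solves (\ref{edge}) with the stated initial value. Uniqueness in the algebra $\ell^1_j$ gives $\tilde b=b$. The limits are thus independent of the subsequence.

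\emph{Step 3: removal of the assumption.} By Lemma~\ref{lwp}, the number $\Lambda=\int_0^T[\sum_j(\|v_j\|_\infty+|b_j|)]^2d\tau$ is finite. Take $R=2Ke^{K\Lambda}$. Suppose that, along a subsequence, $X_0$ first reaches $R$ at times $T_L\le T$, with $T_L\to T_\infty$. Then (\ref{Wlim}) holds for each $T'<T_\infty$, while $\int_{T'}^{T_L}W_0^2\lesssim_R(T_L-T')^{1/2}$. Hence $\limsup\int_0^{T_L}W_0^2\le\Lambda$. By (\ref{gron}), $\limsup X_0(T_L)\le R/2$, a contradiction.

Step 2 therefore applies on $[0,T]$. The bound (\ref{tail}) survives restriction of $x$ to the lattice, and the finitely many retained modes converge there as well. This proves both limits. Finally, $\overline P$ is a continuous functional on $L^4$. \qed
\end{proof}

\paragraph{Onset of bound breathing.}
The uniform input gives the bound wave the constant amplitude $A$. Its stability changes when $2\lambda GA^2=1/C$, that is, at
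\begin{equation}\label{chib}
\chi_b(U)=\frac{2\pi^2C^3}{(1+C)^2(2C^2-1)} .
\end{equation}
The logarithmic derivative in $C$ is $3/C-2/(1+C)-4C/(2C^2-1)<0$. Thus $\chi_b$ decreases from $\pi^2/2$ at $U=0^+$, and $\chi_b\sim4\pi^2/U$ for large $U$.

\begin{theorem}\label{bound}
Let $U>0$.

(a) If $\chi<\chi_b$ and $\delta=\|b(0)-A\|_{H^1}$ is small enough, then Theorem~\ref{limit} holds for every $T$, and $\sup_{\tau,x}\big||b|-A\big|\lesssim\delta$.

(b) If $\chi>\chi_b$, there are inputs with $f=1$ and $g$ arbitrarily small in any $C^k$ norm for which Theorem~\ref{limit} holds for every $T$ and, up to a phase and a time shift,
\begin{equation}\label{AB}
b=Ae^{-i\lambda GA^2\tau}\,\frac{\cosh(\Gamma\tau-2i\nu)+\sin\nu\cos x}{\cosh\Gamma\tau-\sin\nu\cos x}.
\end{equation}
Here $\nu=\arccos\sqrt{\chi_b/\chi}$ and $\Gamma=C^{-1}\sqrt{\chi/\chi_b-1}$. The limiting diagonal amplitude rises to $A\big(1+2\sqrt{1-\chi_b/\chi}\big)$ and then returns to $A$.
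\end{theorem}

\begin{proof}
In both cases $T_*=\infty$ by Lemma~\ref{lwp}; in (a) we use $\chi_b<\pi^2/2<5.8$.

For (a) we use the usual energy argument. The quantities $M=\|b\|_2^2$ and
\[
\mathcal H=C^{-1}\|b_x\|_2^2-\tfrac12\lambda G\,\big\||b|^2-M\big\|_2^2
\]
are conserved. Split $b$ into its mean and a remainder. The Poincar\'e and Sobolev inequalities give $\||b|^2-M\|_2\le(2\sqrt M+K\|b_x\|_2)\|b_x\|_2$. As long as $\|b_x\|_2\le1$, it follows that
\[
C\mathcal H\ge\big[1-\chi/\chi_b-O(\delta+\|b_x\|_2)\big]\|b_x\|_2^2 .
\]
Since $C\mathcal H\le\delta^2$, continuity gives $\|b_x\|_2\lesssim\delta$ for all $\tau$. Conservation of $M$ completes (a).

Formula (\ref{AB}) is the Akhmediev breather~\cite{AK}, rescaled to (\ref{edge}). As $\tau\to\pm\infty$, it approaches constants of modulus $A$ in every $C^k$ norm. Take $b(0)$ to be its value at a large negative time, with the phase removed, and set $g=(4C/U)(b(0)-A)$. The peak is attained at $\tau=x=0$ in (\ref{AB}). \qed
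\end{proof}

For example, $\chi_b(0.7)\approx4.79$, so the bound breathing reported at $U=0.7$, $\chi=7$ in Ref.~\cite{BD} lies on the unstable side. The bound wave carries the power $4CA^2/(UL)$ to leading order. This is about $0.23$ for $U=0.7$ and $L=100$, but it vanishes as $L\to\infty$. In large arrays, bound breathing must therefore be detected on the diagonal rather than through $\overline P$.

\paragraph{Loss of the stable regime.}
Although the diagonal is stable below $\chi_b$, the bulk need not be. Consider the amplitude modulation
\begin{equation}\label{seed}
c_{n,m}(0)\propto1+\delta\cos\frac{\pi(n+m)}L\,\sin\frac{2\pi|n-m|}L,\qquad0\le n,m<L .
\end{equation}
It has the form (\ref{input}), with $f=(1+\delta\cos x\sin2y)/\sqrt{1+\delta^2/4}$.

For $U=0$ and $\chi<2\pi^2$, this modulation stays small forever, uniformly in large $L$. Indeed, with $u=Lc$ and $\mathcal D=\sum_{\rm edges}|\nabla u|^2$, the quantity $\mathcal D-\frac\chi2\||u|^2-1\|_2^2$ is conserved and is $O(\delta^2)$. The discrete Poincar\'e and Sobolev inequalities give $\||u|^2-1\|_2\le\mathcal D^{1/2}/(L\sin h)+K\mathcal D$. The preceding continuity argument then yields $1-\overline P\lesssim\delta^2$ for all $t$. Any positive $U$ destroys this stability.

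\begin{theorem}\label{zero}
There are absolute constants $\chi_0,\delta_0,\varepsilon_0>0$ with the following property. For all $0<\chi<\chi_0$ and $0<\delta<\delta_0$, there is $\Theta=\Theta(\chi,\delta)$ such that, for every $U>0$, the solution of (\ref{dnls}) with input (\ref{seed}) satisfies
\[
\lim_{L\to\infty}\overline P(t=\Theta L^2)\le1-\varepsilon_0 .
\]
As $(\chi,\delta)\to(0,0)$,
\[
\Theta=(1+o(1))\frac{\ln(1/\delta)}{\gamma\chi},\qquad \gamma=\frac{4\sqrt{11}}{9\pi^2}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{limit}, it suffices to study (\ref{bulk}). We work in the invariant subspace of $Z$ of functions even in $x$ and odd in $y$. Below, $o(1)$ refers to $\lambda\to0$, uniformly in time and in $\delta$. Put $\mu=4/\pi^2$.

\emph{Step 1: the background.} Let $V=\sum_{k\in\Z}a_k(\tau)e^{iky}$ be the solution for $\delta=0$. It starts on the compact set
\[
\mathcal T=\{a_{-k}=-a_k,\ \ |a_k|^2=\mu/k^2\ (k\text{ odd}),\ \ a_k=0\ (k\text{ even})\}.
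\]
The function $Q=\sqrt{\lambda/2}\,\bar V$ solves $iQ_\tau+Q_{yy}+2|Q|^2Q=0$. The trace of the monodromy of the Zakharov--Shabat system~\cite{ZS}
\[
\varphi_y=\begin{pmatrix}-ik/2&Q\\-\bar Q&ik/2\end{pmatrix}\varphi
\]
is therefore conserved. This extends from smooth to $L^2$ solutions by continuity. For integer $k$, remove the diagonal by a gauge transformation and expand in $Q$. The trace equals $(-1)^k[2-2\pi^2\lambda|a_k|^2+O(\lambda^2)]$, with a uniform remainder because $\|V\|_2=1$. Hence $|a_k(\tau)|^2=|a_k(0)|^2+O(\lambda)$ for all $k$ and $\tau$. Together with $\sum|a_k|^2=1$, this gives
\begin{equation}\label{near}
\sup_{\tau\ge0}\mathrm{dist}_Z(V(\tau),\mathcal T)=o(1).
\end{equation}

\emph{Step 2: averaging.} The linear flow has period $2\pi$. By the contraction in Lemma~\ref{lwp}, the period map is $v\mapsto v-2\pi i\lambda\mathcal R(v)+O(\lambda^2)$ in $C^2$ on balls of $Z$. The bounded cubic map $\mathcal R$ is the time average of the nonlinearity:
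\[
\mathcal R(v)_p=\sum v_{p_1}\bar v_{p_2}v_{p_3},\qquad p_1-p_2+p_3=p,\quad(p_1-p)\cdot(p_3-p)=0,
\]
with indices in $\Z^2$. Up to $O(\lambda^2)$, the period map is an Euler step for $i\partial_sv=\mathcal R(v)$ in the slow time $s=\lambda\tau$. On $x$-independent functions, this resonant flow is
\begin{equation}\label{rot}
a_k\mapsto a_ke^{-i(2\|V\|_2^2-|a_k|^2)s},
\end{equation}
so it preserves $\mathcal T$.

Let $\Psi$ be the resonant flow at a fixed time $S$, to be chosen below. Let $\mathcal F$ be the period map iterated $\lfloor S/(2\pi\lambda)\rfloor$ times. Apply the discrete Gronwall inequality to the iteration and its first two variations. It shows that $\mathcal F=\Psi+o(1)$ in $C^1$, with uniformly bounded second derivative, on a fixed neighborhood of $\mathcal T$.

\emph{Step 3: the resonance.} Linearize the resonant equation along an orbit in $\mathcal T$. For $j\ge1$, the coefficients $w_{j,l}=w_{-j,l}$ satisfy
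\begin{align}
i\partial_sw_{j,l}={}&2(1-|a_l|^2)w_{j,l}+2a_l\sum_k\bar a_kw_{j,k}\nonumber\\
&+2\sum_{d\mid j^2,\ d>0}a_{l-d}\,a_{l+j^2/d}\,\bar w_{j,\,l-d+j^2/d}.\label{linres}
\end{align}
The last term comes from $p_1=(0,k_1)$ and $p_3=(0,k_3)$, for which resonance means $(l-k_1)(k_3-l)=j^2$. The first line is Hermitian and does not change the $\ell^2$ norm in $l$.

For $j=1$ the last term is diagonal and vanishes for odd $l$. The mode $l=0$ is absent by oddness, and the modes $l=\pm2$ decouple from the rest. Write $a_1a_3=|a_1a_3|e^{i\alpha}$ and $w_{1,2}=e^{i\alpha/2}\zeta$. By (\ref{rot}), $\partial_s\alpha=-4+10\mu/9$, and so
\begin{equation}\label{two}
i\partial_s\zeta=\mu\Big(\frac59\,\zeta+\frac23\,\bar\zeta\Big).
\end{equation}
The exponents are $\pm\mu\sqrt{11}/9=\pm\gamma$, with eigendirections $\zeta\in(1\mp i\sqrt{11})\mathbb R$. This is the process $(0,1)+(0,3)\to(1,2)+(-1,2)$. The remaining modes with $j=1$ grow at a rate at most $2|a_3a_5|=2\mu/15<\gamma$.

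\emph{Step 4: the other harmonics.} We claim that, for each $j\ge1$, the matrix in the last line of (\ref{linres}) has norm at most
\[
\varrho=\tfrac{46}{63}\,\mu<2\gamma .
\]
In units of $\mu$, a divisor $d$ contributes one shifted diagonal. Its entries have moduli $2/|k(k+e)|$, where $k$ is odd and $e=d+j^2/d\ge2j$. Only even $e$ contributes, and that diagonal has norm at most $2/(e-1)$.
\begin{itemize}
\item For $j=1$ (without $l=0$) and for $j=2$, the norm is at most $2/3$.
\item For $j=3$, the matrix is symmetric and only even rows are nonzero. The absolute row sums are $2/3$ at $l=0$, $\frac25+\frac2{11}+\frac2{21}$ at $|l|=2$, and at most $\frac27+\frac49=\frac{46}{63}$ otherwise. Schur's test applies.
\item For $j=4$, the values of $e$ are $8,10,10$, which give $\frac27+\frac49$.
\item For $5\le j\le9$, at most four divisors other than $j$ contribute, each with $e\ge20$. The norm is at most $\frac29+\frac8{19}$.
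\item For $j\ge10$, at most $j$ divisors contribute, since they have the parity of $j$ and are paired by $d\leftrightarrow j^2/d$. Partial fractions give $\sum_{k\ \rm odd}k^{-2}(k+e)^{-2}=\pi^2/(2e^2)$. The Hilbert--Schmidt norm is thus at most $\pi/\sqrt{2j}<0.71$.
\end{itemize}
This proves the claim. For $j=0$, the derivative of (\ref{rot}) has norm $O(1+S)$. We now fix $S$ so large that $\|D\Psi\|\le e^{\varrho S}$ on $\mathcal T$.

\emph{Step 5: growth at fixed $\lambda$.} Let $V_n=\mathcal F^n(V(0))$. By (\ref{near}), there are $V_n'\in\mathcal T$ with $V_n=V_n'+o(1)$. Consequently,
\[
V'_{n+1}=\Psi(V'_n)+o(1),\qquad D\mathcal F(V_n)=D\Psi(V'_n)+o(1).
\]
Since $V_n$ is independent of $x$, the map $D\mathcal F(V_n)$ preserves the sector $|j|=1$ exactly.

In this sector write $w=w^++w^-$. Here $w^+$ lies on the unstable line of (\ref{two}) at $V_n'$, and $w^-$ contains the stable line and all $l\ne\pm2$. The projections are uniformly bounded and continuous on $\mathcal T$. By Step 3, $D\Psi$ respects the splitting. It multiplies $\|w^+\|$ by $e^{\gamma S}$, and $\|w^-\|$ by at most $e^{2\mu S/15}$. For small $\lambda$, the maps $D\mathcal F(V_n)$ therefore preserve the cones $\|w^-\|\le2\|w^+\|$. In these cones they multiply $\|w^+\|$ by $e^{\gamma S}+o(1)$.

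Let $\ell_0=\cos x\sin2y$ and $\ell_{n+1}=D\mathcal F(V_n)\ell_n$. Initially $a_k=2/(i\pi k)$ for odd $k$, so $\alpha=\pi$ and $\ell_0$ corresponds to a real $\zeta$. Thus $\|\ell_0^-\|=\|\ell_0^+\|$, and every $\ell_n$ lies in its cone. Put $\xi_n=\delta\|\ell_n^+\|$. Since $\varrho<2\gamma$, there are fixed numbers $m_1>1$ and $m_2<m_1^2$ such that, for small $\lambda$,
\[
\xi_{n+1}\ge m_1\xi_n,\qquad\|D\mathcal F(V_n)\|\le m_2 .
\]

Write $\mathcal F^n(f)=V_n+\delta\ell_n+e_n$, where $\|e_0\|=O(\delta^2)$. If $\|e_n\|\le K_1\xi_n^2\le\xi_n$ and $\xi_n$ is small, Taylor's formula gives
\[
\|e_{n+1}\|\le(m_2K_1+K)\xi_n^2\le K_1\xi_{n+1}^2,
\]
provided that $K_1\ge K/(m_1^2-m_2)$. Fix $K_1$ large enough for this and for $n=0$. Then fix a small $\xi_*$, independent of $\lambda$ and $\delta$. By induction, the solution exists and $\|e_n\|\le K_1\xi_n^2$ up to the first index $n_*$ with $\xi_{n_*}\ge\xi_*$. We have $\xi_{n_*}\le2e^{\gamma S}\xi_*$ and
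\begin{equation}\label{exit}
n_*=(1+o(1))\frac{\ln(1/\delta)}{\gamma S}+O(1).
\end{equation}

\emph{Step 6: the participation function.} The coordinate $2\pi n/L$ of the marginal equals $x+y$. Parseval's identity therefore gives $\lim_L\overline P^{-1}\ge1+2|\hat I|^2$, where $\hat I(\tau)$ is the mean of $|v|^2e^{-i(x+y)}$ over $\Omega$.

During the period that follows step $n_*$, the field evolves linearly up to $O(\lambda)$ in $Z$. Let $a_k$ and $w_{1,l}$ be the coefficients of $V'_{n_*}$ and $\delta\ell_{n_*}$. The background alone does not contribute to $\hat I$. The cross terms have frequencies $\pm(1+l^2-k^2)$ with $k,l\ge1$, and the frequency $4$ occurs only for $(k,l)=(1,2)$ and $(3,2)$. For $k=1,3$ we have $\pi^{-1}\int_0^\pi\sin ky\sin2y\,e^{-iy}dy=1/4$. The coefficient of $e^{4i\tau}$ in $\hat I$ is thus
\[
\bar a_1w_{1,2}+a_3\bar w_{1,2}+O(\xi_*^2)+o(1).
\]
Now $|a_1|=3|a_3|$, and $|w_{1,2}|\gtrsim\xi_*$ because $w_{1,2}$ determines the unstable component. Choose first $\xi_*$, and then $\chi_0$ and $\delta_0$, sufficiently small. At some time in this period, $|\hat I|$ exceeds a positive absolute constant. This defines $\Theta$ and $\varepsilon_0$. Each application of $\mathcal F$ advances $t$ by $(1+o(1))SL^2/\chi$, so (\ref{exit}) gives the formula for $\Theta$. \qed
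\end{proof}

Since $\chi_b(U)\to0$ as $U\to\infty$, Theorems~\ref{bound} and~\ref{zero} cover every $\chi>0$ once $U$ is large enough: the bulk or the diagonal is then always unstable.

Theorem~\ref{zero} takes $L\to\infty$ first, so it does not contradict the stable region seen at $L=100$. The following estimate is formal and is not used in any proof. The phase shifts $\eta_k$ change $k^2$ to about $k^2[1+16/(UL)]$ for all four resonant modes. This adds $16/(\lambda UL)$ to the coefficient $5\mu/9$ in (\ref{two}), and suggests that the resonance operates only for $\chi>72\pi^4/(UL)$. For $L=100$ and $U$ of order one, that value lies far outside the weakly nonlinear range.

\section{Summary and concluding remarks}

We have derived the large-lattice dynamics of a uniform beam in a square Kerr array with a Hubbard-like diagonal. The bound and unbound waves decouple, and only the bound wave depends on the value of $U>0$. The onset of bound breathing, located numerically in Ref.~\cite{BD}, is given in this limit by (\ref{chib}), together with the gain, profile and peak height of the breather. The weakly nonlinear stable regime is a finite-size effect: arbitrarily weak nonlinearity amplifies an arbitrarily small modulation until the participation function drops by a fixed amount.

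Our results concern distances that are fixed multiples of $L^2$, and the instabilities are seeded by smooth modulations. We have not obtained a rate of convergence in $L$ or a numerical value of $\chi_0$. The stability of the bulk for $\chi\ge\chi_0$ and the boundaries of the chaotic-like and self-trapped regimes remain open. Up to the lifespan $T_*$, Theorem~\ref{limit} reduces the bulk part of these questions to the one-parameter problem (\ref{bulk}).

\begin{thebibliography}{99}
\bibitem{Lederer} F. Lederer et al., Phys. Rep. \textbf{463}, 1 (2008)
\bibitem{ZO} V.E. Zakharov, L.A. Ostrovsky, Physica D \textbf{238}, 540 (2009)
\bibitem{Dias} W.S. Dias, J.F.A. Sousa, M.L. Lyra, Physica A \textbf{532}, 121909 (2019)
\bibitem{Chaves} V.L. Chaves Filho, R.P.A. Lima, M.L. Lyra, Chaos \textbf{25}, 063101 (2015)
\bibitem{Longhi} S. Longhi, Opt. Lett. \textbf{36}, 3248 (2011)
\bibitem{Corrielli} G. Corrielli et al., Nat. Commun. \textbf{4}, 1555 (2013)
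\bibitem{BD} L.J.R. Bezerra Jr., W.S. Dias, arXiv:2510.08781 (2025)
\bibitem{LS} S. Le Coz, B. Shakarov, arXiv:2411.18187 (2024)
\bibitem{KST} H. Kikuchi, B. Shakarov, K. Tomioka, arXiv:2608.09553 (2026)
\bibitem{AC} M.J. Ablowitz, J.T. Cole, arXiv:1708.01332 (2017)
\bibitem{DST} T. Dohnal, R. Schnaubelt, D.P. Tietz, arXiv:2206.03154 (2022)
\bibitem{HKNY} Y. Hong, C. Kwak, S. Nakamura, C. Yang, arXiv:1904.09640 (2019)
\bibitem{MP} A. Maspero, M. Procesi, arXiv:1710.08168 (2017)
\bibitem{GHHMP} M. Guardia, Z. Hani, E. Haus, A. Maspero, M. Procesi, arXiv:1810.03694 (2018)
\bibitem{Bourgain} J. Bourgain, Geom. Funct. Anal. \textbf{3}, 107 (1993)
\bibitem{Zygmund} A. Zygmund, Studia Math. \textbf{50}, 189 (1974)
\bibitem{CK} M. Christ, A. Kiselev, J. Funct. Anal. \textbf{179}, 409 (2001)
\bibitem{HK} S. Herr, B. Kwak, Global well-posedness of the cubic nonlinear Schr\"odinger equation on $\mathbb T^2$, arXiv preprint (2025)
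\bibitem{Weinstein} M.I. Weinstein, Commun. Math. Phys. \textbf{87}, 567 (1983)
\bibitem{VP} M. Valiente, D. Petrosyan, J. Phys. B \textbf{41}, 161002 (2008)
\bibitem{BGT} N. Burq, P. G\'erard, N. Tzvetkov, Am. J. Math. \textbf{126}, 569 (2004)
\bibitem{AK} N.N. Akhmediev, V.I. Korneev, Theor. Math. Phys. \textbf{69}, 1089 (1986)
\bibitem{ZS} V.E. Zakharov, A.B. Shabat, Sov. Phys. JETP \textbf{34}, 62 (1972)
\end{thebibliography}

\end{document}
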